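# Universal oscillations in the arrival times of an atomic Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The arrival of an expanding Bose gas on a vertical detector is studied at arbitrary distance from the trap. Recent mean-field simulations found small, unexplained oscillations in the Kijowski arrival-time distribution at short distances. This work proves that they exist in the exact many-body dynamics of a hard-sphere gas, for any atom number, temperature and harmonic trap. At late times, the ratio of the Kijowski flux to the probability flux is an explicit function without adjustable parameters, and the error is bounded by the initial cloud radius alone. The number of atoms needed to tell the two predictions apart grows only linearly with the detector distance. For a Gross-Pitaevskii condensate, the oscillations are also obtained at all times.

## I. Introduction

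Cold atoms released from a trap can be detected one by one, together with their times of arrival. Quantum theory has no agreed rule for the distribution of these times [3]. Most predictions coincide at leading order far from the trap, so tests are usually sought at short distances or with interfering wave packets [4,5].

Naidon, Happ and Boiron [1] solved the Gross-Pitaevskii equation numerically for a helium condensate, and found that the differences between predictions survive interactions. They noticed oscillations in the Kijowski distribution [6], whose physical origin they left open, and proposed an experiment to observe them [2]. For interacting atoms, their evidence is limited to mean-field theory, short distances and particular parameters.

The present work removes these restrictions. For atoms of mass $m$ and a detector at distance $x$, the Kijowski flux $\Pi_{\rm K}$ and the probability flux $F$ are shown to obey, at late times,

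$$
\frac{\Pi_{\rm K}}{F}\simeq\mathcal K(w)\equiv\frac{\pi w}{4}\sum_{\nu=\pm\frac14,\pm\frac34}J_\nu(w)^2,\qquad w=\frac{mx^2}{4\hbar t}, \tag{1}
$$

where $J_\nu$ are Bessel functions. The two predictions therefore differ by a factor of order one at times $t\sim mx^2/\hbar$, however large $x$ is. We prove this for the many-body dynamics, and find the exact asymptotics of the statistical distance between the two predictions.

Several ingredients are known. The Kijowski amplitude of a point source is an arrival-time eigenfunction in position space [7], and the Gaussian case is solved in Ref. [1]. The role of small momenta in the long-time tail of a free particle is discussed in Refs. [8,9]. The semi-classical limit of the flux is the content of the flux-across-surfaces theorem [10], and recent far-field studies treat falling Gaussian packets and ideal gases [11]. Our control of the interactions adapts the pseudo-conformal law of Ginibre and Velo [12], whose counterpart for classical hard spheres is due to Illner [13]. To our knowledge, Results 1 to 4 below are new.

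Section II derives Eq. (1) for one particle, in a form that does not depend on the dynamics. Section III applies it to an interacting gas. We set $\hbar=m=1$, except in Sec. III D.

## II. Arrivals of an isolated particle

The detector is an infinite vertical plane at $x>0$. As in Ref. [1], its back action is ignored.

We regard $\psi(x,t)$ as a vector in the Hilbert space $\mathcal H$ of all the other coordinates. The norm and inner product of $\mathcal H$ are written $|\cdot|$ and $\langle\cdot,\cdot\rangle$, and $\|\psi\|^2=\int|\psi|^2dx=1$. We assume that $x\psi$ and $\partial_x\psi$ are square integrable.

### A. Predictions

#### 1. The density and the currents

The quantum clock approach [4] predicts a distribution proportional to $\rho=|\psi|^2$. It is already known to differ from the others at large distances [1], and we do not consider it further. The probability flux and the backward flux of stochastic mechanics [14] are

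$$
F=\operatorname{Im}\langle\psi,\partial_x\psi\rangle,\qquad F_-=F-\operatorname{Re}\langle\psi,\partial_x\psi\rangle .
$$

Where a flux is negative, its square root is taken to be zero. We also use the ballistic flux $F_0\equiv x\rho/t$.

#### 2. The Kijowski flux

With $\tilde\psi$ the unitary Fourier transform along $x$,

$$
\Pi_{\rm K}=\sum_\pm|A_\pm|^2,\qquad A_\pm=\int\frac{dk}{\sqrt{2\pi}}\,\Theta(\pm k)\,|k|^{1/2}e^{ikx}\tilde\psi(k,t).
$$

The position-space form of Refs. [1,15] can be written

$$
\Pi_{\rm K}=\frac1{8\pi}\sum_\pm|S_\pm|^2,\qquad S_\pm=\int_0^\infty\frac{\psi(x\pm y)-\psi(x)}{y^{3/2}}\,dy. \tag{2}
$$

Indeed, acting on plane waves gives $S_\pm=-2\sqrt\pi\,(e^{\mp i\pi/4}A_++e^{\pm i\pi/4}A_-)$, and the cross terms cancel in the sum.

### B. Effect of gravity

The transformation to the falling frame involves only vertical coordinates. It acts as a unitary operator on $\mathcal H$ and leaves all the above fluxes unchanged. This remains true for interacting atoms, so gravity is omitted from now on.

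### C. Case of a point source

Let $\psi\propto e^{ix^2/2t}$ and $u=x/\sqrt t$, so that $w=u^2/4$. Then $F=F_0$, and Eq. (2) gives

$$
\frac{\Pi_{\rm K}}{F_0}=\frac{|b(u)|^2+|b(-u)|^2}{8\pi u},\qquad b(u)=\int_0^\infty\frac{e^{iuy+iy^2/2}-1}{y^{3/2}}\,dy. \tag{3}
$$

To evaluate $b$, replace $e^{iy^2/2}$ by $e^{-\alpha y^2}$ with $\operatorname{Re}\alpha>0$. Integration by parts gives

$$
b=2i(u+2\alpha\partial_u)\int_0^\infty y^{-1/2}e^{iuy-\alpha y^2}dy .
$$

The cosine and sine parts of this integral are $\frac\pi2(u/2\alpha)^{1/2}e^{-u^2/8\alpha}I_{\mp1/4}(u^2/8\alpha)$, with $I_\nu$ the modified Bessel function. Letting $\alpha\to-i/2$ and using the recurrence relations,

$$
b(\pm u)=\frac{i\pi}2u^{3/2}e^{i(\pi/8-w)}\Big[e^{3i\pi/4}\big(J_{1/4}-iJ_{-3/4}\big)\pm\big(J_{-1/4}+iJ_{3/4}\big)\Big],
$$

where the argument of each $J_\nu$ is $w$. The ratio in Eq. (3) is therefore $\mathcal K(w)$.

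This function is positive, because $J_\nu$ and $J_{\nu+1}$ have no common positive zero. The standard Bessel expansions give

$$
\mathcal K\simeq\frac{\pi}{\Gamma(\frac14)^2\sqrt{2w}}\quad(w\to0),\qquad \mathcal K=1-\frac{\cos2w}{4\sqrt2\,w}+O(w^{-2})\quad(w\to\infty). \tag{4}
$$

### D. Case of a general wave packet

#### 1. Error bounds

The departure from a point source is measured by the operator $Y=x+it\partial_x$, which is the position extrapolated back to $t=0$.

**Result 1.** *For any wave function and any $t>0$,*

$$
\int_0^\infty\max(x,\sqrt t)\left(\sqrt{\Pi_{\rm K}}-\sqrt{\mathcal KF_0}\right)^2dx\le\frac{256\,\|Y\psi\|^2}{t}, \tag{5}
$$

$$
\int_0^\infty x\left(\sqrt F-\sqrt{F_0}\right)^2dx\le\frac{\|Y\psi\|^2}{t}. \tag{6}
$$

*Equation (6) also holds for $F_-$, with twice the right-hand side.*

For a free particle, $\|Y\psi\|$ is constant in time. No equation of motion is assumed in Result 1, however.

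#### 2. Derivation

From the definitions, $F-F_0=-\operatorname{Re}\langle\psi,Y\psi\rangle/t$. Hence

$$
|F-F_0|\le|\psi|\,|Y\psi|/t, \tag{7}
$$

and the same holds for $F_-$ with an extra factor $\sqrt2$. Equation (6) follows from $|\sqrt F-\sqrt{F_0}|\le|F-F_0|/\sqrt{F_0}$.

For Eq. (5), write $\psi=t^{-1/4}e^{iu^2/2}g(u)$. Then $\|g\|=1$ and $\|g'\|^2=\|Y\psi\|^2/t$. Equation (2) becomes

$$
S_\pm=t^{-1/2}e^{iu^2/2}\big[b(\pm u)g(u)+E_\pm(u)\big],
$$

$$
E_\pm(u)=\int_0^\infty e^{\pm iuy+iy^2/2}\,\frac{g(u\pm y)-g(u)}{y^{3/2}}\,dy .
$$

Suppose first that $g$ is smooth and rapidly decreasing. Writing the difference as an integral of $g'$,

$$
E_\pm(u)=\pm\int_0^\infty g'(u\pm v)\,M(\pm u,v)\,dv,\qquad M(u,v)=\int_v^\infty\frac{e^{iuy+iy^2/2}}{y^{3/2}}\,dy .
$$

Two elementary facts bound $M$.

- If $a\ge0$ and $a/|\varphi'|$ decreases on an interval starting at $v$, integration by parts gives $|\int a\,e^{i\varphi}|\le2a(v)/|\varphi'(v)|$.
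- Splitting at $|y|=\sqrt2$ then shows that the integral of $e^{iy^2/2}$ over any interval has modulus at most $c=4\sqrt2$.

The second fact and the monotonicity of $y^{-3/2}$ give $|M|\le cv^{-3/2}$. For $u>0$ we thus have

$$
\begin{aligned}
|M(\pm u,v)|&\le\min(2v^{-1/2},\,cv^{-3/2}),\\
|M(u,v)|&\le\min(2v^{-1/2},\,2v^{-3/2}/u),\\
|M(-u,v)|&\le\min(2v^{-1/2},\,4v^{-3/2}/u)+c\max(v,u/2)^{-3/2}.
\end{aligned}
$$

The last line uses the first fact for $y<u/2$, where $y^{-3/2}/(u-y)$ decreases, and the second for $y>u/2$.

All three bounds are non-increasing in $v$. Their integrals over $v$ are $4\sqrt{2c}<14$, then $8/\sqrt u$, and $(8\sqrt2+24)/\sqrt u<36/\sqrt u$.

Define the one-sided maximal functions $\mathcal M_\pm(u)=\sup_{s>0}s^{-1}\int_0^s|g'(u\pm v)|\,dv$. The integral of $|g'(u\pm v)|$ against a non-increasing weight is at most $\mathcal M_\pm(u)$ times the integral of the weight. The triangle inequality in Eq. (2) therefore gives

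$$
t\max(1,u)\left(\sqrt{\Pi_{\rm K}}-\sqrt{\mathcal KF_0}\right)^2\le\frac{14^2\mathcal M_+^2+36^2\mathcal M_-^2}{8\pi}. \tag{8}
$$

The Hardy-Littlewood inequality [16] states that $\|\mathcal M_\pm\|\le2\|g'\|$. Integrating Eq. (8) over $u$ gives Eq. (5), since $(14^2+36^2)/2\pi<256$.

Finally, $\|g(\cdot\pm y)-g\|\le\min(2\|g\|,y\|g'\|)$, so $E_\pm$ depends continuously in $L^2$ on $g\in H^1$. The general case follows by density and Fatou's lemma.

## III. Arrivals of a condensate

### A. Many-body description

Consider $N$ identical bosons with a pair potential $V(r)\in[0,\infty]$, finite at large $r$, such that $r^2V(r)$ is non-increasing. This includes hard spheres of any diameter, and hence any positive scattering length.

The gas is in equilibrium, at zero or finite temperature, in a harmonic trap that is switched off at $t=0$. Let $R$ be its initial root-mean-square radius. Let $\kappa^2/2$ be its kinetic plus interaction energy per atom.

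We take $x$ to be the coordinate of one atom. The space $\mathcal H$ now contains all other coordinates and the label $j$ of the trap eigenstates, each weighted by the square root of its thermal probability. The fluxes of Sec. II are then one-body expectation values per atom, as in the many-particle prescription of Ref. [17]. For a pure condensate they reduce to those of Ref. [1]. Energy conservation gives $\|\partial_x\psi\|\le\kappa$, and the uncertainty relation gives $\kappa R\ge1/2$.

Let $n(\xi,t)=t\rho(t\xi,t)$ be the distribution of the mean velocity $\xi=x/t$.

**Result 2.** *Equations (5) and (6) hold at all times with $\|Y\psi\|$ replaced by $R$. The limit $\ell\equiv\lim_{t\to\infty}n(0,t)$ exists, satisfies $0<\ell\le R$, and*

$$
|n(\xi,t)-\ell|\le R^{3/2}\big(3t^{-1/4}+2|\xi|^{1/2}\big). \tag{9}
$$

*If the trap is symmetric about the vertical axis, then $\ell\ge1/\pi\kappa$.*

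Combining Eqs. (5), (7) and (9) gives, as $t\to\infty$,

$$
t^{3/2}\,\Pi_{\rm K}(u\sqrt t,t)\to\ell\,u\,\mathcal K(u^2/4),\qquad t^{3/2}F(u\sqrt t,t)\to\ell\,u . \tag{10}
$$

The convergence is in $L^1$ on every bounded range of $u>0$, at a rate that depends on the gas only through $R$. This is the precise meaning of Eq. (1). The atom number, interactions, temperature and trap enter the limit only through the length $\ell$, which cancels in the ratio.

#### 1. Expansion inequality

Let $\boldsymbol X\in\mathbb R^{3N}$ and $\boldsymbol P=-i\nabla$. Let $H=\boldsymbol P^2/2+U$ be the Hamiltonian after release, with quadratic form $q\ge0$. Let $\Psi$ evolve from one trap eigenstate, and set $E=q(\Psi)$.

We first check that $D=(\boldsymbol X\cdot\boldsymbol P+\boldsymbol P\cdot\boldsymbol X)/2$ can be applied to $\Psi$. Take the bounded weight $\chi=[\epsilon+(1+X^2)^{-1/2}]^{-1}$, which has $|\nabla\chi|\le1$.

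For an eigenstate of energy $E_j$, testing the eigenvalue equation against $\chi^2\Psi$ gives $\langle V_{\rm trap}\chi^2\rangle\le E_j\langle\chi^2\rangle+1/2$. Letting $\epsilon\to0$ shows that $X^2\Psi$, and hence $H\Psi$, is square integrable at $t=0$.

At later times $\|H\Psi\|$ is conserved. Expanding $\operatorname{Re}\langle\chi^2\Psi,H\Psi\rangle$ and using the continuity equation give

$$
\|\chi\nabla\Psi\|^2\le4\|\chi^2\Psi\|\,\|H\Psi\|+4,\qquad\frac d{dt}\|\chi^2\Psi\|\le2\|\chi\nabla\Psi\| .
$$

Gronwall's inequality, followed by $\epsilon\to0$, bounds $\|D\Psi\|$ on finite time intervals.

Now dilate the state: $\Psi^\theta=e^{-i\theta D}\Psi=e^{-3N\theta/2}\Psi(e^{-\theta}\boldsymbol X)$, with $\theta\ge0$. The condition on $V$ gives $q(\Psi^\theta)\le e^{-2\theta}E$. Since $q(\Psi^\theta-\Psi)\ge0$,

$$
2\operatorname{Re}\langle H\Psi,\Psi^\theta-\Psi\rangle\le q(\Psi^\theta)-q(\Psi)\le(e^{-2\theta}-1)E .
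$$

Dividing by $\theta$ and letting $\theta\to0$ yields

$$
\frac{d\langle D\rangle}{dt}=2\operatorname{Re}\langle H\Psi,iD\Psi\rangle\ge2E .
$$

Because $d\langle X^2\rangle/dt=2\langle D\rangle$, the quantity

$$
\langle X^2\rangle-2t\langle D\rangle+2t^2E=\|(\boldsymbol X-t\boldsymbol P)\Psi\|^2+2t^2\langle U\rangle
$$

has derivative $-2t\,(d\langle D\rangle/dt-2E)\le0$. We average over eigenstates and divide by $N$. Since the atoms are identical,

$$
\langle(\boldsymbol r_1-t\boldsymbol p_1)^2\rangle\le R^2,\qquad\text{and so}\qquad\|Y\psi\|\le R. \tag{11}
$$

#### 2. Asymptotic profile

Define $W(\xi,t)=\sqrt t\,e^{-it\xi^2/2}\psi(t\xi,t)$. Then $n=|W|^2$, $\|W\|=1$ and $\|W'\|=\|Y\psi\|\le R$. It follows that

$$
n\le\|W\|\,\|W'\|\le R,\qquad\|\partial_\xi n\|\le2R^{3/2}. \tag{12}
$$

The continuity equation reads $\partial_tn=\partial_\xi(F_0-F)$. By Eq. (7), the $L^2(d\xi)$ norm of $F_0-F$ is at most $R^{3/2}/t^2$.

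For $t'>t$, the difference $\Delta=n(t')-n(t)$ is thus the derivative of a function of norm at most $R^{3/2}/t$. Also, $\|\Delta'\|\le4R^{3/2}$. Integration by parts gives $\|\Delta\|^2\le4R^3/t$, so

$$
\sup_\xi\Delta^2\le\|\Delta\|\,\|\Delta'\|\le8R^3t^{-1/2}.
$$

Hence $n$ converges uniformly. Together with Eq. (12), this proves Eq. (9) and $\ell\le R$.

#### 3. Lower bounds on $\ell$

In a harmonic trap the centre of mass separates. Its state is Gaussian, and it remains independent of the relative motion after release. Thus $x/t$ is the sum of two independent variables. One is a centred Gaussian whose variance tends to a positive limit, and the other has a bounded second moment by Eq. (11). The density of their sum at zero is bounded below, so $\ell>0$.

For a trap symmetric about the vertical axis, let $s$ be the horizontal distance of an atom from the axis, divided by $t$. Equation (11) gives $\langle s\rangle\le\kappa+R/t$. By rotational symmetry and Jensen's inequality,

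$$
\int_{-\epsilon}^\epsilon n\,d\xi=\frac2\pi\Big\langle\arcsin\min\Big(1,\frac\epsilon s\Big)\Big\rangle\ge\frac2\pi\,\frac{\epsilon}{\epsilon+\langle s\rangle}.
$$

Dividing by $2\epsilon$, then letting $\epsilon\to0$ and $t\to\infty$, gives $\ell\ge1/\pi\kappa$. This completes the proof of Result 2.

### B. Number of atoms needed

#### 1. Statistical distance

For a detector at $x$ that records until time $T\le\infty$, the squared Hellinger distance between the two predictions is

$$
d^2(x,T)=\int_0^T\left(\sqrt{\Pi_{\rm K}}-\sqrt F\right)^2dt .
$$

Define

$$
h(w)=4\int_w^\infty\left(\sqrt{\mathcal K(w')}-1\right)^2dw' .
$$

By Eq. (4), $h(0)$ is finite and positive, and $h(w)\simeq1/64w$ at large $w$.

**Result 3.** *Let $L\ge2R$ and $\delta^2=(R/L)\ln(4\kappa L)$. There is an absolute constant $C$ such that*

$$
\frac1L\int_L^{2L}\sup_T\left|\,x\,d^2(x,T)-\ell\,h\!\left(\frac{x^2}{4T}\right)\right|dx\le CR(\delta+\delta^2). \tag{13}
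$$

*The same holds with $F_-$ in place of $F$. For the pair $F$ and $F_-$, the average of $x\,d^2(x,\infty)$ over $[L,2L]$ is at most $CR\delta^2$.*

Thus $d^2(x,\infty)\simeq h(0)\,\ell/x$, except on a fraction of the distances that vanishes as $L\to\infty$.

#### 2. Derivation

Let $\mathcal E=\sqrt{\Pi_{\rm K}}-\sqrt F-(\sqrt{\mathcal K}-1)\sqrt{F_0}$. We bound $\int_L^{2L}dx\,x\int_0^\infty\mathcal E^2dt$ by splitting the time axis at $t_0=R^2/\kappa L$ and $t_1=L^3/R$.

*Early times.* For $t<t_0$, use $\mathcal E^2\le2(\Pi_{\rm K}+|F|)+2(\sqrt{\mathcal K}-1)^2F_0$. The integrals of $\Pi_{\rm K}$ and $|F|$ over $x$ are each at most $\kappa$. Equations (4) and (12) bound the last term by $CR/x^3$. This range contributes at most $C(\kappa L+R/L)t_0\le CR^2$.

*Intermediate times.* For $t_0<t<t_1$, Eqs. (5) and (6) give $\int x\mathcal E^2dx\le CR^2/t$. Since $t_1/t_0\le8(\kappa L)^4$, this range contributes at most $CR^2\ln(4\kappa L)$.

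*Late times.* For $t>t_1$, Eq. (5) bounds the $x$ integral of the Kijowski error by $CLR^2t^{-3/2}$. Equations (7) and (12) give

$$
(\sqrt F-\sqrt{F_0})^2\le|F-F_0|\le\sqrt R\,t^{-3/2}|Y\psi|,
$$

whose weighted $x$ integral is at most $C(LR/t)^{3/2}$. This range contributes at most $CR^2$.

The average of $x\int\mathcal E^2dt$ over $[L,2L]$ is therefore at most $CR\delta^2$. The same three estimates apply to $F_-$, and to $\sqrt F-\sqrt{F_-}$.

The main term is, after a change of variable,

$$
x\int_0^T(\sqrt{\mathcal K}-1)^2F_0\,dt=4\int_{x^2/4T}^\infty n\!\left(\frac{4w}x,\frac{x^2}{4w}\right)(\sqrt{\mathcal K}-1)^2dw .
$$

By Eq. (12), it is at most $Rh(0)$. By Eq. (9), it differs from $\ell\,h(x^2/4T)$ by at most $CR^{3/2}x^{-1/2}$, because $(w^{1/4}+w^{1/2})(\sqrt{\mathcal K}-1)^2$ is integrable. Expanding the square in $d^2$ and applying the Cauchy-Schwarz inequality gives Eq. (13).

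#### 3. Counting statistics

Suppose that the counts form a Poisson process whose rate is $\mathcal N$ times the positive part of the flux. Here $\mathcal N$ is the total number of released atoms times the detection efficiency. This shot-noise model is an additional assumption, since one-body fluxes do not determine correlations between counts.

The Bhattacharyya coefficient of the two predictions is then $e^{-\mathcal Nd^2/2}$. The error probability $p$ of the optimal test, for equal priors, satisfies [18]

$$
\tfrac14e^{-\mathcal Nd^2}\le p\le\tfrac12e^{-\mathcal Nd^2/2}.
$$

At a fixed error probability, with $T$ a fixed multiple of $x^2$, it is therefore necessary and sufficient to use

$$
\mathcal N\sim\frac{x}{\ell\,h(x^2/4T)} \tag{14}
$$

atoms, for most large distances. In contrast, separating $F$ from $F_-$ requires at least of order $(x/R)^2/\ln(4\kappa x)$ atoms.

### C. Gross-Pitaevskii description

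In mean-field theory, the integration over detector positions can be removed and the early oscillations can be resolved. Consider

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+\gamma|\psi|^2\psi,\qquad\gamma=4\pi aN\ge0,
$$

with a smooth, rapidly decreasing (Schwartz) initial state, such as the trapped ground state. No smallness of $\gamma$ is assumed. In this subsection, constants may depend on $\gamma$ and on the initial state.

Let $\phi(\boldsymbol k,t)$ be the three-dimensional Fourier transform of $\psi$, multiplied by $e^{i\boldsymbol k^2t/2}$. We show below that it has a limit $\phi_\infty$. The coherence between the momenta $0$ and $k$ along $x$ is

$$
G(k)=\int\phi_\infty^*(0,\boldsymbol k_\perp)\,\phi_\infty(k,\boldsymbol k_\perp)\,d^2k_\perp,\qquad G(0)=\ell .
$$

**Result 4.** *As $x\to\infty$, uniformly in $t>0$,*

$$
\Pi_{\rm K}-F=-\frac{\operatorname{Re}\big[G(x/t)\,e^{ix^2/2t}\big]}{\sqrt2\,xt}+O(x^{-3}). \tag{15}
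$$

*Moreover, $x\,d^2(x,T)-\ell\,h(x^2/4T)\to0$ uniformly in $T$, and*

$$
\int_0^\infty|\Pi_{\rm K}-F|\,dt=\frac{\sqrt2}\pi\,\frac{\ell\ln x}x+O(x^{-1}). \tag{16}
$$

The bound $\ell\ge1/\pi\kappa$ for a trap with a vertical symmetry axis still applies. The centre-of-mass argument does not, so for other traps we do not claim that the mean-field value of $\ell$ is always nonzero.

#### 1. Scattering state

We use the following standard facts [12,19]. The solution is global, remains a Schwartz function, and conserves norm and energy. Also, $\|(\boldsymbol r+it\nabla)\psi\|_2^2+\gamma t^2\|\psi\|_4^4$ is non-increasing. The decay argument below is of the kind introduced by Lin and Strauss [20].

Sobolev's inequality, applied to $\psi$ and to $e^{-ir^2/2t}\psi$, gives $\|\psi\|_6\le C/(1+t)$. By interpolation, $\|\psi\|_4^2\le C(1+t)^{-3/2}$.

Let $f(t)=\|\psi\|_4+\|\nabla\psi\|_4$. Duhamel's formula and the $L^{4/3}\to L^4$ dispersive estimate give

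$$
f(t)\le C(1+t)^{-3/4}+C\int_0^t(t-s)^{-3/4}(1+s)^{-3/2}f(s)\,ds .
$$

For $t>2s_0$, the range $s<s_0$ contributes $O(t^{-3/4})$. The rest is at most $Cs_0^{-5/4}(1+t)^{-3/4}\sup_{s\le t}(1+s)^{3/4}f(s)$, which can be absorbed for large $s_0$. Thus $\|\psi\|_\infty\le Cf\le C(1+t)^{-3/4}$, and $\|\psi\|_\infty^2$ is integrable in time.

Moser's inequality bounds the $L^2$ norm of the $j$-th derivatives of $|\psi|^2\psi$ by $C_j\|\psi\|_\infty^2$ times that of the $j$-th derivatives of $\psi$. Apply it to $\psi$ and to $e^{-ir^2/2t}\psi$. Gronwall's inequality then bounds all powers of $\nabla$ and of $\boldsymbol r+it\nabla$ acting on $\psi$, uniformly in time.

Hence $\phi(t)$ is bounded in Schwartz space, which improves the decay to $\|\psi\|_\infty=O(t^{-3/2})$. The same estimates now give $\partial_t\phi=O(t^{-3})$. Therefore $\phi=\phi_\infty+O(t^{-2})$ in every Schwartz seminorm.

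#### 2. Arrival-time distribution

Regard $\phi(k)$ as a vector in $\mathcal H$, and drop the transverse propagator, which is unitary. Set $\xi=x/t$ and $\Lambda=x^2/t$.

For $t\ge1$, the free propagator gives $W=e^{-i\pi/4}[\phi-i\phi''/2t+O(t^{-2})]$ in Schwartz space. In particular, $n(0,t)\to G(0)$. Since $t^2F=x|W|^2+\operatorname{Im}\langle W,W'\rangle$,

$$
F=\frac x{t^2}\left[|\phi|^2+\frac{\operatorname{Im}\langle\phi,\phi''\rangle}t+\frac{\operatorname{Im}\langle\phi,\phi'\rangle}x\right]_{k=\xi}+O(x^{-3}). \tag{17}
$$

Here and below, powers of $\xi$ are absorbed by the rapid decrease of $\phi(\xi)$.

Two ranges of time are immediate.

- For $t\le1$, $\psi$ is bounded in Schwartz space, and Eq. (2) gives $\Pi_{\rm K}=O(x^{-3})$. The other terms of Eq. (15) are smaller.
- For $t\ge x^2$, use Eq. (8) with $\mathcal M_\pm\le\sup|g'|=O(t^{-3/4})$. It gives $\Pi_{\rm K}=O(t^{-3/2})$, while $F=O(x/t^2)$. Every term of Eq. (15) is again $O(x^{-3})$.

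For $1\le t\le x^2$, substitute $k=\pm\xi s$:

$$
A_\pm=\frac{\xi^{3/2}}{\sqrt{2\pi}}\int_0^\infty s^{1/2}\phi(\pm\xi s)\,e^{i\Lambda(\pm s-s^2/2)}ds .
$$

All derivatives $(s\partial_s)^j\phi(\xi s)$ are bounded uniformly in $\xi$. With a smooth cutoff, write $A_+=A_{\rm s}+A_{\rm e}$, where $A_{\rm s}$ comes from a neighbourhood of the stationary point $s=1$. The stationary-phase expansion [21] gives

$$
A_{\rm s}=\frac{\sqrt x}te^{i\Lambda/2-i\pi/4}\left[\phi-\frac i{2\Lambda}\Big(\xi^2\phi''+\xi\phi'-\frac\phi4\Big)+O(\Lambda^{-2})\right]_{k=\xi},
$$

with a remainder that decreases rapidly in $\xi$. Comparison with Eq. (17) shows that $|A_{\rm s}|^2=F+O(x^{-3})$.

Away from the stationary point, consider an amplitude whose $j$-th derivative is $O(s^{\beta-j})$, with $0<\beta<2$. Its integral is $O(\Lambda^{-\beta-1})$, as one sees by splitting at $s=1/\Lambda$ and integrating by parts three times. We apply this as follows.

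- With $\beta=1/2$, it gives $A_-=O(x^{-3/2})$.
- With $\beta=3/2$, it bounds the integral beyond the stationary point by $O(\Lambda^{-5/2})$.
- Near $s=0$, it bounds the integral of $s^{1/2}[\phi(\xi s)-\phi(0)]$ by $O(\xi\Lambda^{-5/2})$.

The remaining endpoint integral is $\phi(0)\,\Gamma(\frac32)e^{3i\pi/4}\Lambda^{-3/2}+O(\Lambda^{-5/2})$, by Erdélyi's lemma [21]. Therefore

$$
A_{\rm e}=x^{-3/2}\left[\frac{e^{3i\pi/4}}{2\sqrt2}\,\phi(0)+O(\Lambda^{-1}+x^{-1})\right].
$$

It follows that $\Pi_{\rm K}-F=2\operatorname{Re}\langle A_{\rm e},A_{\rm s}\rangle+O(x^{-3})$. Inserting the two amplitudes and replacing $\phi$ by $\phi_\infty$ gives Eq. (15).

This identifies the origin of the oscillations. The weight $\Theta(k)\sqrt k$ has an edge at $k=0$. It gives the atoms at rest an amplitude of order $x^{-3/2}$ at the detector, which interferes with the wave arriving at velocity $x/t$.

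#### 3. Distances between the predictions

In Eq. (16), the times $t>x^2$ and the remainder in Eq. (15) each contribute $O(1/x)$. What is left is

$$
\frac1{\sqrt2\,x}\int_{1/x}^\infty\big|\operatorname{Re}[G(k)e^{ikx/2}]\big|\,\frac{dk}k .
$$

Replacing $G(k)$ by $\ell$ for $k<1$, and by zero for $k>1$, changes the integral by $O(1)$. Equation (16) follows because the mean of $|\cos|$ is $2/\pi$.

For $d^2$, set $t=\tau x^2$. The estimates above give

$$
x^3\big(\sqrt{\Pi_{\rm K}}-\sqrt F\big)^2\le C\min(1,\tau^{-3/2}).
$$

By Eqs. (8) and (17), the left-hand side tends to $\ell\tau^{-2}\big(\sqrt{\mathcal K(1/4\tau)}-1\big)^2$ at each $\tau$. Dominated convergence completes the proof of Result 4.

### D. Results for a metastable helium condensate

The experiment proposed in Ref. [2] scans the detector position at a nearly fixed time, which is the setting of Eq. (5). A fall of 45 cm gives $t\approx0.30$ s, and $\sqrt{\hbar t/m}\approx69\ \mu$m for helium-4.

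By the leading oscillating term of Eq. (4), the maxima of $\mathcal K$ lie near

$$
x_j=\sqrt{2\pi(2j-1)\hbar t/m}\approx0.17,\ 0.30,\ 0.39\ \text{mm}\qquad(j=1,2,3),
$$

with contrasts of about 11%, 4% and 2%. These values do not involve the atom number or the trap. This is consistent with the numerical observation in Ref. [2] that the oscillations stay mostly in phase when $N$ varies.

For faster atoms, Eq. (15) shifts the phase by $\arg G$ and rescales the contrast by $|G|/n$. Our rigorous error bounds are not small at these parameters, so the numbers above are asymptotic estimates.

Equation (14) also makes $\ell$ the figure of merit of the source. Reference [1] showed that interactions help by slowing the axial expansion at fixed trap frequencies. Result 2 limits this gain at fixed cloud size. An isolated atom in a long cigar-shaped trap already has $\ell\simeq\sqrt{2/\pi}\,R$ along the axis, and no interaction in our class can give more than $R$.

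## IV. Conclusion

The oscillations of the Kijowski flux have been shown to be a property of the exact dynamics of a hard-sphere Bose gas. They occur for every atom number, temperature and harmonic trap, and their late-time form is the parameter-free function of Eq. (1). The Kijowski flux differs from the probability flux by a factor of order one at any large distance, and the number of atoms needed to detect this grows only linearly with the distance.

The cost of a distant detector is an observation time of order $mx^2/\hbar$. The many-body statements are integrated over detector positions, and the pointwise ones are proved in Gross-Pitaevskii theory. Horizontal detectors and detector back action are not treated. Back action deserves particular study, because the signal is carried by the slowest atoms.

## References

1. P. Naidon, L. Happ and D. Boiron, *Arrival times of an atomic Bose-Einstein condensate*, arXiv:2606.20281.
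2. P. Naidon, L. Happ and D. Boiron, *Proposal of quantum arrival-time measurement with a Bose-Einstein condensate*, arXiv:2606.20278.
3. J. G. Muga and C. R. Leavens, Phys. Rep. **338**, 353 (2000).
4. S. Roncallo, K. Sacha and L. Maccone, Quantum **7**, 968 (2023).
5. A. Ayatollah Rafsanjani, M. Kazemi, A. Bahrampour and M. Golshani, arXiv:2301.02641.
6. J. Kijowski, Rep. Math. Phys. **6**, 361 (1974).
7. J. G. Muga, C. R. Leavens and J. P. Palao, Phys. Rev. A **58**, 4336 (1998).
8. S. Das and M. Nöth, arXiv:2102.02661.
9. A. Marchewka, arXiv:2608.16510.
10. M. Daumer, D. Dürr, S. Goldstein and N. Zanghì, Lett. Math. Phys. **38**, 103 (1996).
11. M. Beau, M. Barbier and V. Bucourt, arXiv:2609.19027; M. Beau and T. Szczepanski, arXiv:2607.00184.
12. J. Ginibre and G. Velo, J. Funct. Anal. **32**, 1 and 33 (1979).
13. R. Illner, Transport Theory Statist. Phys. **18**, 71 (1989).
14. P. Naidon, Phys. Rev. A **109**, 063312 (2024).
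15. C. R. Leavens, Phys. Lett. A **338**, 19 (2005).
16. G. H. Hardy and J. E. Littlewood, Acta Math. **54**, 81 (1930).
17. A. D. Baute, I. L. Egusquiza and J. G. Muga, arXiv:quant-ph/0109133.
18. T. Kailath, IEEE Trans. Commun. Technol. **15**, 52 (1967).
19. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003); T. Tao, *Nonlinear Dispersive Equations* (AMS, 2006).
20. J.-E. Lin and W. A. Strauss, J. Funct. Anal. **30**, 245 (1978).
21. A. Erdélyi, *Asymptotic Expansions* (Dover, 1956).
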